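\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{num}{}[section]
\newtheorem{defi}[num]{Definition}
\newtheorem{exam}[num]{Example}
\newtheorem{ques}[num]{Question}
\theoremstyle{plain}
\newtheorem{theo}[num]{Theorem}
\newtheorem{propo}[num]{Proposition}
\newtheorem{lemma}[num]{Lemma}
\newtheorem{corol}[num]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{\bf Stable Linearization of Families of Reductive Group Actions on Affine Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every family of actions of a linearly reductive group on the affine plane, parametrized by a smooth affine variety of any dimension, is stably linearizable, and that the linearizing automorphism can be taken to be tame. The group may also act on the parameters, through a finite or a diagonalizable quotient. In arbitrary fiber dimension we show that a family is stably linearizable if and only if all of its scheme-theoretic fibers are. As a consequence, a finite group of block triangular polynomial automorphisms, with blocks of size at most two and order prime to the characteristic, is stably conjugate to a linear group.
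\end{abstract}

\section{Introduction}

A well-known theorem of Kambayashi \cite{Kam} says that an action of a linearly reductive group $G$ on the affine plane is linear in suitable coordinates. In dimension four this is false. Schwarz \cite{Sch} found a non-linearizable action of $\mathrm O_2(\mathbb C)$ on $\mathbb C^4$, and Freudenburg and Moser-Jauslin \cite{FM} found one of the symmetric group $S_3$. Both examples are $G$-vector bundles over representations. By a theorem of Bass and Haboush \cite{BH2} they are therefore \emph{stably} linearizable: they become linearizable after multiplication by a representation. (Precise definitions are given in \S\ref{notation}.) The problem of deciding which actions are stably linearizable goes back to \cite{BH1}; see \cite{Kra} for a survey.

The simplest way to pass from the plane to higher dimensions is to let the action depend on parameters. Thus let $G$ act on $R[X,Y]$, where $R$ is the coordinate ring of a smooth affine variety. Every member of this family is linearizable, and one asks whether the family is. Kraft and Russell \cite{KR} proved that it is when the parameter space is a factorial complex curve. Kuroda \cite{Kur} treated finite abelian groups over principal ideal domains, and holomorphic families over open Riemann surfaces are studied in \cite{KKP}. All these results concern one parameter. For two or more parameters the question has, to our knowledge, been open even in its stable form.

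For fibers of higher dimension the stable form is the most one can hope for. The recent counterexamples to the Cancellation Problem (\cite{OAI}, \cite{ADWW}) yield a one-parameter family of involutions of $\A^4$ which is not linearizable although all of its fibers are (Example \ref{needed}).

This paper settles the stable question for families. Theorem \ref{main} (Main Theorem) asserts that families of actions on the plane are stably linearizable, with no restriction on the number of parameters. The plane may be replaced by an arbitrary $\A^2$-fibration, and $G$ is allowed to move the parameters through a finite or diagonalizable quotient. Theorem \ref{pointwise} covers all fiber dimensions: a family is stably linearizable as soon as each of its fibers is. It follows that all linearly reductive actions on $\A^n$ which fix $n-2$ variables are stably linearizable (Corollary \ref{blocks}). In characteristic zero the same holds for all $\Gm$-actions which fix $n-3$ variables (Corollary \ref{three}).

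For the trivial group, Theorem \ref{pointwise} is essentially Asanuma's structure theorem for affine fibrations \cite{Asa}, which is the closest earlier result. The plan of the proof is also due to him: one replaces an algebra by the total space of a normal bundle, and then glues along a high power of an element $t$ of the base ring. In the equivariant setting $t$ has to be a semi-invariant, and it may be forced to be a zero-divisor. Proposition \ref{glue} performs the gluing in this generality. The tameness assertion in the Main Theorem rests on the point-wise criterion of Berson, van den Essen, and Wright \cite{BEW}.

Regularity of $R$ enters only at the last step, through Theorems \ref{homotopy} and \ref{bew}. We stress that our conclusions are stable ones. We do not decide whether the added variables can be dispensed with for families of planes, nor whether an arbitrary action on $\A^n$ is stably linearizable.

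The definitions are collected in \S\ref{notation}, and the quoted theorems and technical tools in \S\ref{prelims}. The main results are stated and proved in \S\ref{results}. In \S\ref{further} we comment on the hypotheses and pose two questions.

\section{Notation, Conventions, and First Remarks}\label{notation}

\begin{num}
Throughout, $k$ is an algebraically closed field and $G$ is a smooth linearly reductive algebraic group over $k$. Rings are commutative, and all $G$-modules are rational. The letters $U,V,W$ are reserved for finite-dimensional $G$-modules. Since $G$-modules are semisimple, a $G$-map can be lifted along any surjection of $G$-modules. We use this constantly.

A \emph{$G$-algebra} is a $k$-algebra on which $G$ acts rationally by automorphisms. It is \emph{affine} if it is finitely generated over $k$. Homomorphisms of $G$-algebras are equivariant. We write $A[V]=A\otimes_k\Sym(V)$, with the diagonal action. An element $t$ is a \emph{semi-invariant} of weight $\chi$ if $gt=\chi(g)t$ for all $g\in G$. Then $A_t=A[1/t]$ and $A/tA$ are again $G$-algebras. For a $G$-module $M$ we write $M(\chi)$ for $M$ with its action multiplied by $\chi$.
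\end{num}

\begin{num}[Equivariant modules]\label{modules}
An \emph{$(A,G)$-module} is an $A$-module with a compatible $G$-module structure. We call it \emph{projective} if it is finitely generated and projective over $A$, and \emph{free} if it is isomorphic to some $A\otimes V$.

A surjection $M\to P$ of $(A,G)$-modules with $P$ projective splits equivariantly, because $\Hom_A(P,M)\to\Hom_A(P,P)$ is a surjection of $G$-modules. In particular, every projective $(A,G)$-module is a direct summand of a free one.
\end{num}

\begin{defi}
Let $R$ be a $G$-algebra and $A$ a $G$-algebra over $R$. We say that $A$ is
\begin{itemize}
\item \emph{free} if $A\cong R[V]$ for some $V$;
\item \emph{linear} if $A\cong\Sym_R(P)$ for some projective $(R,G)$-module $P$;
\item \emph{stably linear} if $A[V]$ is linear for some $V$;
\item \emph{quasi-free} if $\Sym_A(M)$ is free over $R$ for some projective $(A,G)$-module $M$.
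\end{itemize}
\end{defi}

For $R=k$, linear and stably linear mean that the action on $\Spec A$ is linearizable and stably linearizable, respectively. The last notion is the equivariant version of Asanuma's quasi-polynomial algebras. All four properties are preserved by base change along a homomorphism of $G$-algebras $R\to R'$.

\begin{num}\label{easy}
A stably linear algebra is quasi-free. Indeed, if $A[V]\cong\Sym_R(P)$ and $P\oplus P'\cong R\otimes U$, then
$$\Sym_A\bigl((A\otimes V)\oplus(A\otimes_RP')\bigr)\cong R[U].$$
\end{num}

\begin{num}[Fibrations]
The residue field of a prime $\fp$ is written $k(\fp)$. An \emph{$\A^n$-fibration} over $R$ is a finitely presented flat $R$-algebra $A$ such that $A\otimes_Rk(\fp)$ is a polynomial ring in $n$ variables over $k(\fp)$ for every $\fp\in\Spec R$. Such an algebra is smooth.
\end{num}

\begin{num}[Tameness]\label{tame}
An $R$-automorphism of $R[X_1,\ldots,X_n]$ is \emph{tame} if it is a composite of linear automorphisms and of automorphisms which add to one variable a polynomial in the others. It is \emph{stably tame} if it becomes tame after new variables are adjoined and left fixed.

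Let $S$ be a polynomial ring over a field $F$. Finitely generated projective $S$-modules are free (\cite{Qui}, \cite{Sus1}). For $m\ge3$ the group $\GL_m(S)$ is generated by $\GL_m(F)$ and the elementary matrices \cite{Sus2}. Hence an automorphism which is tame over $S$ is stably tame over $F$.
\end{num}

\begin{num}[Frames]\label{frames}
The following bookkeeping device is needed only for the assertions about tameness. Call two coordinate systems of a polynomial ring over a field \emph{equivalent} if they differ by a stably tame automorphism. Let $A$ be an $R$-algebra all of whose fibers $A\otimes_Rk(\fp)$ are polynomial rings. A \emph{frame} on $A$ is the choice of one equivalence class on each fiber. No compatibility between different fibers, or with the group action, is required. An isomorphism is \emph{framed} if it respects these classes.

Frames are inherited under base change. We frame $\Sym_R(P)$, and in particular $R[V]$, by linear coordinates. More generally, a frame on $A$ induces one on $\Sym_A(M)$ for $M$ projective: on each fiber, append a basis of $M$ to a coordinate system of the frame. By \ref{tame} a basis exists and its choice does not matter. Consequently an isomorphism $\Sym_A(M)\cong\Sym_A(M')$ which comes from an isomorphism of $A$-modules is framed.

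When we say that a statement \emph{has a framed version}, we mean the following. If $A$ is framed and the isomorphisms in the hypothesis are framed, then the isomorphism in the conclusion can be chosen framed. For example, \ref{easy} has a framed version.
\end{num}

\section{Preliminaries}\label{prelims}

We begin with three known theorems. Let $F$ be a field. Consider the graph $\mathcal T$ whose vertices are the subspaces $F+Fp+Fq$ and $F+Fp$ of $F[X,Y]$, where $(p,q)$ runs through the coordinate systems, and whose edges are the proper inclusions. The first theorem is the amalgamated product theorem for the plane, together with the degree formula for reduced words (see \cite{Wri} and \cite[Chapter 5]{vdE}).

\begin{theo}[Jung--van der Kulk \cite{Jung}, \cite{vdK}]\label{jvdk}
All $F$-automorphisms of $F[X,Y]$ are tame, and $\mathcal T$ is a tree. If $F+Fp+Fq$ has distance $2\ell$ from $F+FX+FY$, then $\max(\deg p,\deg q)\ge2^\ell$.
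\end{theo}

In particular, an $\A^n$-fibration with $n\le2$ has exactly one frame.

\begin{theo}[Bass--Haboush \cite{BH2}, Thomason \cite{Tho}]\label{homotopy}
Let $R$ be a regular affine $G$-algebra and $M$ a projective $(R[V],G)$-module. Then
$$M\oplus(R[V]\otimes U)\cong R[V]\otimes_RP$$
for some $U$ and some projective $(R,G)$-module $P$.
\end{theo}

By \ref{modules}, this is a restatement of the surjectivity of $K_0^G(R)\to K_0^G(R[V])$.

\begin{theo}[Berson--van den Essen--Wright {\cite[Theorem 4.12]{BEW}}]\label{bew}
Let $R$ be a regular ring. An automorphism of $R[X_1,\ldots,X_n]$ is stably tame over $R$ if it is stably tame over $k(\fp)$ for every $\fp\in\Spec R$.
\end{theo}

The rest of the section consists of the tools used in \S\ref{results}. Only Proposition \ref{glue} requires some effort.

\begin{lemma}\label{flat}
Let $R$ be a ring and $\theta:D\to E$ a homomorphism of flat $R$-modules.
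\begin{enumerate}
\item[(1)] If $\theta$ is bijective modulo an ideal $J$, then it is bijective modulo $J^N$ for all $N\ge1$.
\item[(2)] If $\theta$ is bijective modulo $t\in R$ and also after inverting $t$, then $\theta$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the class of $R$-modules $L$ for which $\theta\otimes L$ is bijective. It is closed under direct limits. By flatness, if it contains two terms of a short exact sequence, then it contains the third. In (1) it contains all $R/J$-modules, hence all modules killed by a power of $J$. In (2) it therefore contains the kernel and the cokernel of $R\to R_t$. It also contains $R_t$, so it contains $R$.
\end{proof}

For $A$ smooth over $R$, the module of differentials $\Omega_{A/R}$ is a projective $(A,G)$-module. A \emph{normal module} for $A$ is a projective $(A,G)$-module $L$ such that $\Omega_{A/R}\oplus L$ is free. Normal modules exist by \ref{modules}, and they remain normal under base change. The next lemma says that one of them suffices to test quasi-freeness.

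\begin{lemma}\label{normal}
Let $A$ be a smooth $G$-algebra over $R$, with normal module $L$. If $A$ is quasi-free, then $\Sym_A(L)[V]$ is free for some $V$. This statement has a framed version.
\end{lemma}

\begin{proof}
Let $\Sym_A(M)\cong R[V]$. The conormal sequence of the augmentation $\Sym_A(M)\to A$ reads
$$0\to M\to A\otimes V\to\Omega_{A/R}\to0,$$
and it splits by \ref{modules}. If $\Omega_{A/R}\oplus L\cong A\otimes U$, we get $L\oplus(A\otimes V)\cong M\oplus(A\otimes U)$. Therefore
$$\Sym_A(L)[V]\cong\Sym_A(M)[U]\cong R[V\oplus U].$$
The first of these isomorphisms is framed by \ref{frames}, and the second is framed if the given one is.
\end{proof}

\begin{lemma}\label{nil}
Let $A$ be a smooth $G$-algebra over $R$, and let $\fn\subseteq R$ be a nilpotent $G$-stable ideal. If $A/\fn A$ is quasi-free over $R/\fn$, then $A$ is quasi-free over $R$. This statement has a framed version.
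\end{lemma}

\begin{proof}
Let $L$ be a normal module for $A$. By Lemma \ref{normal} there is a $V$ such that $B=\Sym_A(L)[V]$ satisfies $B/\fn B\cong(R/\fn)[W]$. Lift the map $W\to B/\fn B$ to $B$. The resulting homomorphism $R[W]\to B$ is bijective by Lemma \ref{flat}(1). On the fibers it agrees with the isomorphism we started from.
\end{proof}

In the following proposition $t$ may be a zero-divisor.

\begin{propo}\label{glue}
Let $R$ be an affine $G$-algebra, $t\in R$ a semi-invariant, and $A$ a smooth $G$-algebra over $R$. Suppose that $A_t$ is free over $R_t$ and that $A/tA$ is free over $R/tR$. Then $A$ is quasi-free. This statement has a framed version.
\end{propo}

\begin{proof}
Let $\chi$ be the weight of $t$. The two given isomorphisms come from $G$-maps $V\to A_t$ and $W\to A/tA$. After multiplying the first by a power of $t$, and twisting $V$ by the same power of $\chi$, we can lift both to $G$-maps into $A$. Choose a third $G$-map $U\to A$ so that the resulting homomorphism
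$$\pi:C=R[V\oplus W\oplus U]\longrightarrow A$$
is surjective. Let $I$ be its kernel and put $M=I/I^2$. Since $A$ is smooth, $M$ is a projective $(A,G)$-module. Write $[f]\in M$ for the class of $f\in I$.

Let $E=\Sym_A(M)$. For a map into $E$ or $E_t$, a subscript $j$ denotes its component of degree $j$. For $e\ge0$ put $E^{(e)}=\Sym_A(M(\chi^{-e}))$; this is the algebra $E$ with a twisted $G$-action. Let $\sigma$ be the $A$-algebra endomorphism of $E$ which multiplies by $t^j$ in degree $j$. It is equivariant as a map $E^{(e)}\to E^{(e+1)}$, and it becomes bijective when $t$ is inverted. We will show that $E^{(N)}$ is free for a suitable $N$.

\smallskip
\noindent\emph{Step 1: inverting $t$.}
The map $\pi$ induces an isomorphism $R_t[V]\to A_t$. So there is a $G$-map $Q:W\oplus U\to R_t[V]$ with $\pi Q(\xi)=\pi(\xi)$. Let $\eta_i=\xi_i-Q(\xi_i)$, where the $\xi_i$ form a basis of $W\oplus U$. Then $C_t$ is the polynomial ring over $R_t[V]$ in the $\eta_i$. These elements generate $I_t$, and their classes form a basis of $M_t$. We obtain an equivariant isomorphism of $R_t$-algebras
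$$\varphi:C_t\to E^{(0)}_t,\qquad\varphi(v)=\pi(v)\quad(v\in V),\qquad\varphi(\eta_i)=[\eta_i].$$
It satisfies $\varphi_0=\pi$, and $\varphi_1(f)=[f]$ for $f\in I_t$.

\smallskip
\noindent\emph{Step 2: clearing denominators.}
For $e$ large, each component of $\sigma^e\varphi$ maps $V\oplus W\oplus U$ into the image of $E$. Lift these components equivariantly, using $\pi$ in degree zero. This gives a homomorphism of $G$-algebras $\psi:C\to E^{(e)}$ over $R$ which localizes to $\sigma^e\varphi$ and has $\psi_0=\pi$.

The map $I\to M$, $f\mapsto\psi_1(f)-t^e[f]$, is $C$-linear, because $\psi_0$ vanishes on $I$. It becomes zero when $t$ is inverted. As $I$ is finitely generated, it is killed by some power $t^r$. Replacing $\psi$ by $\sigma^r\psi$ and $e$ by $e+r$, we may assume that $\psi_1(f)=t^e[f]$ for all $f\in I$.

Now put $N=2e+1$ and $\Psi=\sigma^{e+1}\psi:C\to E^{(N)}$. Then $\Psi$ localizes to the isomorphism $\sigma^N\varphi$, and $\Psi\equiv\pi$ modulo $tE$. For $f\in I$ define
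$$\lambda(f)=[f]+\sum_{j\ge2}t^{(e+1)j-N}\psi_j(f).$$
All the exponents $(e+1)j-N$ are at least $1$, so
\begin{equation}\label{lambda}
\Psi(f)=t^N\lambda(f),\qquad\lambda(f)\equiv[f]\pmod{tE}.
\end{equation}
Moreover $\lambda$ is a $G$-map $I(\chi^{-N})\to E^{(N)}$. For the term $[f]$ this is clear. For the term of degree $j$ it follows from the identity
$$\bigl((e+1)j-N\bigr)+ej-Nj=-N,$$
in which the three summands account for the power of $t$, the twist of $E^{(e)}$, and the twist of $E^{(N)}$.

\smallskip
\noindent\emph{Step 3: reducing modulo $t^N$.}
The map $\pi:R[W]\to A$ is bijective modulo $t$, hence modulo $t^N$ by Lemma \ref{flat}(1). Therefore $C=R[W]+I+t^NC$. By semisimplicity we can write, for $\xi\in V\oplus U$,
\begin{equation}\label{split}
\xi=P(\xi)+f(\xi)+t^Nc(\xi),
\end{equation}
with $G$-maps
$$P:V\oplus U\to R[W],\qquad f:V\oplus U\to I,\qquad c:(V\oplus U)(\chi^{-N})\to C.$$
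Define a homomorphism of $G$-algebras over $R$,
$$\Theta:R\bigl[W\oplus(V\oplus U)(\chi^{-N})\bigr]\longrightarrow E^{(N)},$$
by
$$\Theta(w)=\Psi(w)\quad(w\in W),\qquad\Theta(\xi)=\lambda(f(\xi))+\Psi(c(\xi))\quad(\xi\in V\oplus U).$$

\smallskip
\noindent\emph{Step 4: $\Theta$ is bijective.}
By \eqref{lambda} and \eqref{split} we have $t^N\Theta(\xi)=\Psi(\xi-P(\xi))$. So over $R_t$ the map $\Theta$ is the triangular substitution
$$w\mapsto w,\qquad\xi\mapsto t^{-N}(\xi-P(\xi)),$$
followed by $\sigma^N\varphi$. Hence it is bijective over $R_t$.

Since $A$ is flat, $I/tI$ is the kernel of $C/tC\to A/tA$. Let $\xi$ run through a basis of $V\oplus U$. Then $C/tC$ is the polynomial ring over $(R/tR)[W]\cong A/tA$ in the elements $\xi-P(\xi)\equiv f(\xi)$, and these elements generate the kernel. So the classes $[f(\xi)]$ form a basis of $M/tM$. Modulo $t$ we have
\begin{equation}\label{modt}
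\Theta(w)\equiv\pi(w),\qquad\Theta(\xi)\equiv[f(\xi)]+\pi(c(\xi)).
\end{equation}
As $\pi(c(\xi))\in A$, this shows that $\Theta$ is bijective modulo $t$. By Lemma \ref{flat}(2), $\Theta$ is an isomorphism, and $A$ is quasi-free.

\smallskip
Finally, assume that the two given isomorphisms are framed, and let $\fp\in\Spec R$. Suppose $t\notin\fp$. A basis of $V$ together with the $\eta_i$ is a coordinate system of $C\otimes k(\fp)$ equivalent to the linear one. The map $\sigma^N\varphi$ carries it to a coordinate system of the frame of $A$, followed by a basis of $M$. The triangular substitution above is tame, so $\Theta$ respects the frames at $\fp$. If $t\in\fp$, the same conclusion is read off from \eqref{modt}.
\end{proof}

\begin{lemma}\label{semi}
Let $R$ be a reduced $G$-algebra on which $G$ acts through a finite or a diagonalizable group. Then every non-empty $G$-stable open subset of $\Spec R$ contains $\Spec R_t$ for some non-zero semi-invariant $t$.
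\end{lemma}

\begin{proof}
The ideal $J$ of the complement is non-zero and $G$-stable, and we need a non-zero semi-invariant in $J$. In the diagonalizable case $J$ is spanned by semi-invariants. In the finite case take $0\ne a\in J$ and form $\prod_g(T-ga)$, the product running over the finite quotient. The non-leading coefficients of this polynomial are invariants in $J$. They are not all zero, since $a$ is not nilpotent.
\end{proof}

\section{The Main Results}\label{results}

We first state the two theorems announced in the introduction and derive their consequences.

\begin{theo}[Main Theorem]\label{main}
Let $R$ be a regular affine $G$-algebra on which $G$ acts trivially, or more generally through a finite or a diagonalizable group. Let $A$ be a $G$-algebra over $R$ which is an $\A^n$-fibration with $n\le2$. Then $A$ is stably linear.

If $A=R[X_1,\ldots,X_n]$, then more strongly there is a $V$ and a tame $R$-automorphism of the polynomial ring $A[V]$ which carries the variables to a basis of a $G$-stable $R$-submodule $P$. Thus $A[V]=\Sym_R(P)$.
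\end{theo}

In the next theorem there is no restriction on the fiber dimension or on the action on $R$.

\begin{theo}[Point-wise Criterion]\label{pointwise}
Let $R$ be a regular affine $G$-algebra and $A$ a smooth $G$-algebra over $R$. Then $A$ is stably linear over $R$ if and only if, for every $\fq\in\Spec R^G$, the algebra $A\otimes_{R^G}k(\fq)$ is stably linear over $R\otimes_{R^G}k(\fq)$.

In particular, if $G$ acts trivially on $R$, then $A$ is stably linear if and only if the action on every fiber $A\otimes_Rk(\fp)$ is stably linearizable over $k(\fp)$.
\end{theo}

\begin{corol}\label{blocks}
Let $G$ act on $k[X_1,\ldots,X_n]$. Assume one of the following.
\begin{enumerate}
\item[(1)] $G$ fixes $X_1,\ldots,X_{n-2}$.
\item[(2)] $G$ is finite or diagonalizable, and there are integers $0=n_0<n_1<\cdots<n_r=n$ with $n_i-n_{i-1}\le2$ such that each subring $k[X_1,\ldots,X_{n_i}]$ is $G$-stable.
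\end{enumerate}
Then for some $V$ the action on $k[X_1,\ldots,X_n][V]$ is linearized by a tame automorphism.
\end{corol}

\begin{proof}
Suppose that $G$ acts on $R=k[W]$ linearly, through a finite or diagonalizable group. Let $A$ be a $G$-algebra over $R$ which is a polynomial ring in at most two variables. By Theorem \ref{main}, $A[V]=\Sym_R(P)$, where a basis of $P$ is obtained from the variables by an automorphism which is tame over $R$. By Theorem \ref{homotopy}, applied with base ring $k$, we have $P\oplus(R\otimes U)\cong R\otimes U'$ for some $U$ and $U'$. Hence $A[V\oplus U]\cong k[W\oplus U']$. The change of coordinates is tame over $R$, so it is stably tame over $k$ by \ref{tame}. Adding a trivial representation makes it tame.

This proves (1). For (2), use induction on $r$. After adding a representation and making a tame change of coordinates, the action on $k[X_1,\ldots,X_{n_{r-1}}]$ is linear, and the previous paragraph applies.
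\end{proof}

\begin{corol}\label{three}
Let $k$ have characteristic zero. Every action of $\Gm$ on $k[X_1,\ldots,X_n]$ which fixes $X_1,\ldots,X_{n-3}$ is stably linearizable.
\end{corol}

\begin{proof}
Koras and Russell \cite{KoR} proved that every $\Gm$-action on $\A^3$ over a field of characteristic zero is linearizable. So by Theorem \ref{pointwise} the algebra is stably linear over $k[X_1,\ldots,X_{n-3}]$. Apply Theorem \ref{homotopy} with base ring $k$, as in the previous proof.
\end{proof}

Theorems \ref{main} and \ref{pointwise} will both be deduced from the following statement, in which $R$ may be singular.

\begin{theo}[General Form]\label{general}
Let $R$ be an affine $G$-algebra and $A$ a smooth $G$-algebra over $R$. Assume that for every $G$-stable radical ideal $\fa\ne R$ there is a non-zero semi-invariant $t\in R/\fa$ such that $A\otimes_R(R/\fa)_t$ is quasi-free over $(R/\fa)_t$. Then $A$ is quasi-free. If $R$ is regular, then $A$ is stably linear. Both statements have framed versions.
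\end{theo}

\begin{proof}
Suppose that $A$ is not quasi-free. Choose a $G$-stable ideal $\fa$ which is maximal with the property that $A/\fa A$ is not quasi-free over $R/\fa$. Then $\fa\ne R$, and $\fa$ is radical by Lemma \ref{nil}. Replace $R$ by $R/\fa$. By hypothesis there is a semi-invariant $t\ne0$ such that $A_t$ is quasi-free. By maximality, $A/tA$ is quasi-free as well.

Let $L$ be a normal module for $A$. By Lemma \ref{normal}, applied over $R_t$ and over $R/tR$, there is a $V$ for which $B=\Sym_A(L)[V]$ is free over both of these rings. Proposition \ref{glue} shows that $B$ is quasi-free. Now
$$\Omega_{B/R}\cong B\otimes_A\bigl(\Omega_{A/R}\oplus L\oplus(A\otimes V)\bigr)$$
is free, because the sequence of differentials for $R\to A\to B$ splits. So $0$ is a normal module for $B$, and by Lemma \ref{normal} some $B[V']$ is free. But $B[V']$ is the symmetric algebra of a projective $(A,G)$-module. Thus $A$ is quasi-free, a contradiction.

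Next let $R$ be regular, and write $\Sym_A(M)\cong R[V]$. Apply Theorem \ref{homotopy} to $R[V]\otimes_AM$, and pull the resulting isomorphism back along the augmentation $R[V]\to A$. This gives $M\oplus(A\otimes U)\cong A\otimes_RP$, with $P$ a projective $(R,G)$-module. Choose $P'$ with $P\oplus P'\cong R\otimes U'$. Then
$$A[U']\cong\Sym_A\bigl(M\oplus(A\otimes U)\oplus(A\otimes_RP')\bigr)\cong\Sym_R\bigl((R\otimes(V\oplus U))\oplus P'\bigr),$$
so $A$ is stably linear.

For the framed versions, run the same argument with framed isomorphisms throughout. Each result we quoted to produce an isomorphism of algebras has a framed version. The remaining isomorphisms are linear over $A$, and so are framed by \ref{frames}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Necessity follows by base change. For sufficiency we check the hypothesis of Theorem \ref{general}. Let $S=R/\fa$, with $\fa\ne R$ radical and $G$-stable. Then $S^G$ is a non-zero reduced quotient of $R^G$. Let $\fq$ be a minimal prime of $S^G$, which we also regard as a prime of $R^G$. The local ring of $S^G$ at $\fq$ is the field $k(\fq)$. Hence $S'=S\otimes_{R^G}k(\fq)$ is the direct limit of the rings $S_t$ with $t\in S^G\setminus\fq$.

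The ring $S'$ is a quotient of $R\otimes_{R^G}k(\fq)$, so $A\otimes_RS'$ is quasi-free by hypothesis and \ref{easy}. Let $L$ be a normal module for $A$. By Lemma \ref{normal} there is a $V$ such that $B=\Sym_A(L)[V]$ admits an isomorphism $S'[W]\to B\otimes_RS'$. The $G$-map $W\to B\otimes_RS'$ lifts to $B\otimes_RS_t$ for some $t\in S^G\setminus\fq$. Both algebras are finitely presented, so $S_t[W]\to B\otimes_RS_t$ becomes an isomorphism after $t$ is replaced by a suitable multiple in $S^G\setminus\fq$. Thus $A\otimes_RS_t$ is quasi-free.
\end{proof}

The Main Theorem needs one more ingredient. Since $G$ may move the base, we need a semilinear version of Kambayashi's theorem. As in \cite{Kam}, the source of it is the amalgamated product structure.

\begin{lemma}\label{generic}
Let $R\ne0$ be a reduced affine $G$-algebra on which $G$ acts through a finite or a diagonalizable group. Let $A$ be a $G$-algebra over $R$ which is an $\A^n$-fibration with $n\le2$. Then $A_t$ is linear over $R_t$ for some non-zero semi-invariant $t$.
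\end{lemma}

\begin{proof}
By \emph{shrinking} we mean replacing $R$ by $R_t$ for a non-zero semi-invariant $t$. Two successive shrinkings amount to a single one. By Lemma \ref{semi} we can shrink into any non-empty $G$-stable open set. So we may assume that the irreducible components of $\Spec R$ are disjoint and are permuted transitively by $G$. Then every non-empty $G$-stable open set is dense.

Let $K$ be the total ring of fractions of $R$. Let $F$ be one of the fields of which $K$ is the product, and $H\subseteq G(k)$ its stabilizer. The case $n=0$ is trivial. If $n=1$, then $A\otimes_RF=F[X]$, and the pair of subspaces $F\subset F+FX$ is $H$-stable.

Suppose $n=2$. The group $H$ acts semilinearly on $A\otimes_RF=F[X,Y]$, hence on the tree $\mathcal T$, and it preserves the two types of vertices. Up to factors from $F$, the elements $X$ and $Y$ come from a finite-dimensional $G$-submodule of $A$. So the degrees of $hX$ and $hY$ are bounded for $h\in H$. By Theorem \ref{jvdk}, $H$ has a bounded orbit in $\mathcal T$. It therefore fixes a vertex \cite[I.4.3]{Ser}. If this vertex is $F+Fp+Fq$, we consider the $H$-stable pair
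$$F\subset F+Fp+Fq.$$
If it is $F+Fp$, we choose $q$ with $F[p,q]=F[X,Y]$ and consider the two pairs
$$F\subset F+Fp,\qquad F[p]\subset F[p]+Fq.$$
These are $H$-stable, because any $q'$ with $F[p,q']=F[p,q]$ lies in $F[p]+Fq$.

In every case we have one or two $H$-stable pairs with finite-dimensional quotients, and they have the following property:
\begin{quote}
$(*)$ lifts of bases of the quotients together form a coordinate system of $A\otimes_RF$.
\end{quote}
Transporting by $G$ to the other factors of $K$, we obtain one or two pairs $\Lambda'\subset\Lambda$ of $G$-stable $K$-submodules of $A\otimes_RK$.

Consider one such pair. By flatness $A\subseteq A\otimes_RK$. Choose a finite-dimensional $G$-submodule $U\subseteq A\cap\Lambda$ whose image spans $\Lambda/\Lambda'$ over $K$. Let $Q$ be the image of $R\otimes U$ in $\Lambda/\Lambda'$. This is a finitely generated $(R,G)$-module, and $Q\otimes_RK=\Lambda/\Lambda'$. The set over which $Q$ is locally free is open, dense, and $G$-stable. So after shrinking $Q$ is projective. By \ref{modules} the surjection $R\otimes U\to Q$ splits, and we get a map of $(R,G)$-modules $Q\to A\cap\Lambda$ which lifts the inclusion of $Q$ in $\Lambda/\Lambda'$.

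Let $P$ be the direct sum of the modules $Q$ belonging to the different pairs. By $(*)$, the homomorphism of $G$-algebras $\Sym_R(P)\to A$ becomes bijective over $K$. It is therefore bijective over a dense open subset of $\Spec R$. The largest such subset is $G$-stable, and one more shrinking finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give $A$ its unique frame. For each $G$-stable radical ideal $\fa\ne R$, Lemma \ref{generic} shows that $A$ becomes linear over some $(R/\fa)_t$. The isomorphism is framed, by the uniqueness of frames in dimension at most two. By \ref{easy} and Theorem \ref{general}, there is a framed isomorphism $A[V]\cong\Sym_R(P)$. This proves the first assertion.

Now let $A=R[X_1,\ldots,X_n]$, and regard $P$ as a submodule of the polynomial ring $A[V]$. The module $P$ is the pull-back of $\Omega_{A[V]/R}$ along the augmentation $\Sym_R(P)\to R$, so it has a basis over $R$. This basis is a coordinate system of $A[V]$, and so defines an $R$-automorphism $\gamma$. Since the isomorphism is framed, $\gamma$ is stably tame over every $k(\fp)$. By Theorem \ref{bew}, $\gamma$ is stably tame over $R$. Adding a trivial representation to $V$, and the corresponding free summand to $P$, makes it tame.
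\end{proof}

\section{Further Remarks and Questions}\label{further}

The added variables cannot be omitted from Corollary \ref{blocks}(2). The non-linearizable action of $S_3$ in \cite{FM} is a rank two vector bundle over a two-dimensional representation, so it is block triangular with two blocks of size two. They cannot be omitted from Theorem \ref{pointwise} either, even when $G$ acts trivially on $R$.

\begin{exam}\label{needed}
Let $k$ have characteristic zero. By \cite[Theorem B]{ADWW}, which generalizes \cite{OAI}, there is an $\A^3$-fibration $B$ over $R=k[s]$ such that $B[Z]$ is a polynomial ring in four variables over $R$, while $B$ is not a polynomial ring over $k$. Let $G=\{\pm1\}$ act on $B[Z]$ by changing the sign of $Z$. On each fiber over $R$ this action is linearizable. If we had $B[Z]\cong\Sym_R(P)$, then the coordinate ring $B$ of the fixed locus would be $\Sym_R(P^G)$, which is a polynomial ring. So $B[Z]$ is not linear.
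\end{exam}

In Theorem \ref{pointwise} it is not enough to look at closed points.

\begin{exam}
Let $k$ have characteristic $p>0$, let $G$ be trivial, and let
$$A=k[s][x,y]/(y^p-x-sx^p),\qquad R=k[s].$$
Then $A$ is smooth over $R$, and all closed fibers are affine lines. The generic fiber is Rosenlicht's form of the line. It admits no non-constant map from $\A^1$ over $k(s)$, since a comparison of leading coefficients would make $s$ a $p$-th power. So $A$ is not stably linear.
\end{exam}

The restriction on the action on $R$ in the Main Theorem was used only through Lemma \ref{semi}. That lemma fails, for instance, for $\mathrm{SL}_2$ acting on the plane, where the punctured plane contains no smaller non-empty invariant open set. We therefore ask:

\begin{ques}
Let $R$ be an arbitrary regular affine $G$-algebra. Is every $G$-algebra which is an $\A^2$-fibration over $R$ stably linear?
\end{ques}

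By Theorem \ref{pointwise}, it would suffice to prove stable linearity over the fibers of the quotient map $\Spec R\to\Spec R^G$. Finally, our proof adds new variables at every step of a Noetherian induction and gives no useful bound on their number.

\begin{ques}
Can the dimension of $V$ in the Main Theorem be bounded independently of $R$ and of the action?
\end{ques}

\end{document}
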